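\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{\bf Short proofs of instantaneous shrinking and single point
extinction for viscous Hamilton-Jacobi equations with fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $2N/(N+1)<p\le 2$ and $0<q<p-1$. Iagar, Lauren\c cot and Stinner
proved that non-negative solutions to
$\partial_t u-\Delta_p u+|\nabla u|^q=0$ with rapidly decaying initial
data become compactly supported at once, and that a class of radially
symmetric solutions vanishes at a single point. We give short proofs of
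these results, taking only well-posedness and the comparison principle
for granted. One supersolution yields \emph{instantaneous shrinking},
\emph{localization} and \emph{finite time extinction}. \emph{Single point
extinction} is obtained by comparing the values of the solution at two
radii, without differentiating or regularizing the equation. The proofs
also give more: shrinking holds whenever $u_0(x)=o(|x|^{-q/(1-q)})$, and
every radially non-increasing solution in this class vanishes at a single
point.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%
\section{Introduction and results}\label{sec1}
%%%%%%%%%%%%%%%%%%%%

This note is concerned with the way in which solutions to the Cauchy
problem
\begin{equation}\label{eq1}
\partial_t u-\Delta_p u+|\nabla u|^q=0 \quad\text{in }
(0,\infty)\times\real^N, \qquad u(0)=u_0,
\end{equation}
vanish. Here $\Delta_p u={\rm div}(|\nabla u|^{p-2}\nabla u)$, and our
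standing assumptions are
\begin{equation}\label{hypIC}
u_0\in W^{1,\infty}(\real^N), \qquad u_0\ge0, \qquad u_0\not\equiv0,
\end{equation}
and
\begin{equation}\label{exp}
p_c:=\frac{2N}{N+1}<p\le2, \qquad 0<q<p-1.
\end{equation}
The \emph{positivity set} and the \emph{extinction time} of $u$ are
$$
\cP(t):=\{x\in\real^N: u(t,x)>0\}, \qquad
T_e:=\sup\{t\ge0:\cP(t)\ne\emptyset\}\in(0,\infty].
$$

Diffusion tends to spread $\cP(t)$, while absorption tends to reduce it,
and in the range \eqref{exp} absorption prevails. Conditions for $T_e$ to
be finite were found in \cite{BLSS02,Gi05} for $p=2$ and in \cite{IL12}
for $p<2$; see also \cite{IL18}. For the heat equation with the zero order
absorption $u^q$, two finer properties are classical: the support shrinks
instantaneously \cite{EK}, and suitable radial solutions vanish at a single
point \cite{FH}. Iagar, Lauren\c cot and Stinner \cite{ILS} established
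both properties for \eqref{eq1}. Our purpose is to prove their four
theorems in a simpler way.

\bigskip

\noindent\textbf{Main results.} We use the exponents
$$
\gamma:=\frac{q}{1-q}, \qquad \omega:=\frac{p-q}{p-1-q}, \qquad
k:=\omega(1-q)+q, \qquad \ell:=\omega^2(1-q)+q.
$$

\begin{theorem}[Instantaneous shrinking, localization and extinction]
\label{th.inst}
Let $u$ be the solution to \eqref{eq1}, under the assumptions
\eqref{hypIC} and \eqref{exp}.
\begin{itemize}
\item[(i)] If $|x|^\gamma u_0(x)\to0$ as $|x|\to\infty$, then for each
$\tau>0$ there is $\varrho_\tau>0$ such that
$\cP(t)\subseteq B(0,\varrho_\tau)$ for all $t\ge\tau$. In particular,
$\cP(t)$ is bounded for every $t>0$.
\item[(ii)] If $u_0(x)\le C_0(1+|x|)^{-\gamma}$ in $\real^N$ for some
$C_0>0$, then $T_e<\infty$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem~1.1]{ILS}, which assumes that
$u_0=O(|x|^{-\theta})$ for some $\theta>\gamma$, as well as
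\cite[Theorem~1.3]{ILS}. The next statement, which is
\cite[Theorem~1.2]{ILS}, shows that $\gamma$ is the threshold.

\begin{theorem}[Non-extinction]\label{th.non}
Assume \eqref{hypIC} and \eqref{exp}. If $u_0>0$ in $\real^N$ and
$|x|^\gamma u_0(x)\to\infty$ as $|x|\to\infty$, then $\cP(t)=\real^N$ for
all $t>0$.
\end{theorem}

When $T_e<\infty$, the \emph{extinction set} $\mathcal{E}(u)$ consists of
the limits of sequences $x_n\in\cP(t_n)$ with $t_n\to T_e$.

\begin{theorem}[Single point extinction]\label{th.single}
Assume \eqref{hypIC} and \eqref{exp}. Let $u_0$ be radially symmetric and
non-increasing, with $|x|^\gamma u_0(x)\to0$ as $|x|\to\infty$. Then there
are $\varrho_1,\varrho_2>0$ such that
\begin{equation}\label{incl}
B\big(0,\varrho_1(T_e-t)^{1/k}\big)\subseteq\cP(t)\subseteq
B\big(0,\varrho_2(T_e-t)^{1/\ell}\big), \qquad t\in(T_e/2,T_e).
\end{equation}
In particular, $\mathcal{E}(u)=\{0\}$.
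\end{theorem}

In \cite[Theorem~1.4]{ILS}, the datum is also required to be $C^1$ and
compactly supported, to be flat at the edge of its support, and to satisfy
a lower bound on $|\nabla u_0^{1/\omega}|$. The inclusions are stated there
with
$$
\sigma=\frac{p-q-1}{(p-q)(1-q)}=\frac{1}{\omega(1-q)}, \qquad
\nu=\frac{p(p-q-1)^2}{2(p-q)(p-2q)}=\frac{p}{2\omega k}
$$
in place of $1/k$ and $1/\ell$. Since $k>\omega(1-q)$ and $\ell<\omega k$,
we have $1/k<\sigma$ and $1/\ell>\nu$, so \eqref{incl} implies both of
them. We do not claim that $1/\ell$ is optimal.

Let us compare the proofs and indicate where the ideas come from. In
\cite{ILS}, Theorem~\ref{th.inst} rests on three different barriers and on
earlier extinction theorems. We use a single barrier, the sum of a part
which dies out in finite time and of a stationary part. Such sums go back
to Evans and Knerr \cite{EK} for zero order absorption; see also
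\cite[Section~3]{ILSa}. In that setting the first part is constant in
space, which is useless for \eqref{eq1}. We replace it by a multiple of
$(\tau-t)^{1/(1-q)}(L+|x|)^{-\gamma}$, which is the tail of the barriers
in \cite{BLSS02,ILS}. The stationary part is modelled on the solution in
\cite[Proposition~4.1]{ILS}.

The proof of single point extinction in \cite{ILS} follows \cite{FH,FML}.
It derives a parabolic inequality for an auxiliary function involving
$\partial_r u$, and repeats the computation for a regularized problem. It
also needs two Bernstein estimates and upper and lower extinction rates
for $\|u(t)\|_\infty$. We keep the idea of bounding
$|\partial_r u^{1/\omega}|$ from both sides: Lemma~\ref{lem.low} is a
radial version of \cite[Theorem~1.3(v)]{IL12} and
\cite[Proposition~A.1]{ILS}, and Lemma~\ref{lem.up} is an integrated form
of \cite[Lemma~8.2]{ILS}, with a coefficient which now starts from zero at
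$t=0$. However, we obtain both bounds directly, by maximizing a difference
of two values of the solution. This is Kruzhkov's doubling of variables
\cite{Kr}, see also \cite{AC,IsL}, and it is close in spirit to the
comparison with families of profiles in \cite{Ga}. The two barriers then
turn these bounds into \eqref{incl}. No result of \cite{ILS} is used.

\bigskip

\noindent\textbf{Organization of the paper.} Section~\ref{sec.wp} lists
the basic facts which we take from the literature. The supersolution and
Theorem~\ref{th.inst} are in Section~\ref{sec.inst}, and the subsolution
and Theorem~\ref{th.non} are in Section~\ref{sec.non}.
Theorem~\ref{th.single} is proved in Section~\ref{sec.single}.

\medskip

\noindent\textbf{Notation.} We set
$\cL z:=\partial_t z-\Delta_p z+|\nabla z|^q$, $r:=|x|$, and
$$
a:=\omega-1=\frac1{p-1-q}, \qquad b:=a(p-1)=1+aq, \qquad \beta:=a(2-p).
$$
Then $\omega>p/(p-1)\ge2$, and
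\begin{equation}\label{id}
k=1+a(1-q)=\beta+2=\omega-aq, \qquad
\Delta_p\left(\frac{r^\omega}{\omega}\right)=(N+aq)\,r^{aq}.
\end{equation}
If $z$ is radially symmetric and $G:=-\partial_r z>0$, then
\begin{equation}\label{rad}
\cL z=\partial_t z+\partial_r G^{p-1}+\frac{N-1}{r}G^{p-1}+G^q.
\end{equation}
The positive constants $c_1$, $c_2$, $c_3$ and $\kappa$ depend only on
$N$, $p$ and $q$, while $c$ and $C$ may also depend on $u_0$.

%%%%%%%%%%%%%%%%%%%%
\section{Well-posedness}\label{sec.wp}
%%%%%%%%%%%%%%%%%%%%

As in \cite{ILS}, solutions are viscosity solutions in the sense of Ohnuma
and Sato \cite{OS}; see \cite[Definition~6.1]{IL12}. For $p=2$ they are
classical. The following is taken from \cite{GGK03},
\cite[Section~6]{IL12} and \cite[Theorem~3.9]{OS}.

\begin{proposition}\label{prop.wp}
Problem \eqref{eq1} has a unique bounded and uniformly continuous
solution $u$. It satisfies $0\le u\le\|u_0\|_\infty$ and
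$\sup_t\|\nabla u(t)\|_\infty<\infty$. Moreover, if $\Omega$ is a ball, a
half-space or $\real^N$, a bounded and uniformly continuous subsolution
and supersolution which are ordered on the parabolic boundary of
$(0,T)\times\Omega$ are ordered in $(0,T)\times\Omega$.
\end{proposition}

In the definition of viscosity solutions, a test function $\psi$ has to be
sufficiently flat at its spatial critical points, where $\cL\psi$ is read
as $\partial_t\psi$. Powers $|x-x_0|^s$ with $s>p/(p-1)$ are flat enough,
and in particular $s=\omega$ is allowed. We only need the following
immediate consequences of the definition, together with their counterparts
in which subsolutions and supersolutions are exchanged and the inequalities
are reversed.
\begin{itemize}
\item[(V1)] If a smooth function $\psi$ touches a subsolution from above
at a point where $\nabla\psi\ne0$, then $\cL\psi\le0$ at that point.
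\item[(V2)] If a subsolution $U$ satisfies
$$
U(t,x)-U(t_0,x_0)-\mu(t-t_0)\le O\big(|x-x_0|^\omega+|t-t_0|^2\big)
$$
near $(t_0,x_0)$, with $t_0>0$, then $\mu\le0$.
\item[(V3)] Let $W$ be $C^1$, and $C^2$ in $x$ where $\nabla W\ne0$. If
$\cL W\ge0$ where $\nabla W\ne0$, and $\partial_tW\ge0$ elsewhere, then
$W$ is a supersolution.
\end{itemize}

We also recall the usual reflection argument, as in
\cite[Lemma~2.2]{ILS}.

\begin{lemma}\label{lem.rad}
If $u_0$ is radially symmetric and non-increasing, then so is $u(t)$ for
all $t>0$.
\end{lemma}

\begin{proof}
Uniqueness gives the symmetry. Let $d>0$ and let $x^*$ be the reflection
of $x$ in the hyperplane $\{x_1=d\}$. In $\{x_1>d\}$ we have $|x^*|<|x|$,
and comparison in this half-space gives $u(t,x)\le u(t,x^*)$. On the first
axis this reads $u(t,r)\le u(t,2d-r)$ for $d<r\le2d$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Instantaneous shrinking, localization and extinction}
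\label{sec.inst}
%%%%%%%%%%%%%%%%%%%%

\begin{proposition}\label{prop.super}
There are $c_1,c_2,\kappa>0$ with the following property. If $L>0$,
$R\ge0$ and
\begin{equation}\label{below}
u_0(x)\le c_2L^\omega\left(1+\frac{|x|}{L}\right)^{-\gamma}
+\kappa(R-|x|)_+^\omega, \qquad x\in\real^N,
\end{equation}
then $u(t,x)=0$ whenever $t\ge c_1L^k$ and $|x|\ge R$.
\end{proposition}

\begin{proof}
Set $c_1:=((1-q)/3)^{k-1}$, $\kappa:=(3b)^{-a}/\omega$, $\tau:=c_1L^k$,
and $W:=A+Z$, where
$$
A:=\frac1\gamma\left[\frac q3(\tau-t)_+\right]^{1/(1-q)}(L+r)^{-\gamma},
\qquad Z:=\kappa(R-r)_+^\omega.
$$
Since $k/(1-q)=\omega+\gamma$, the function $W(0)$ is the right-hand side
of \eqref{below} for a suitable $c_2$. The slopes
$$
f:=-\partial_rA=\left[\frac{q(\tau-t)_+}{3(L+r)}\right]^{1/(1-q)}, \qquad
g:=-\partial_rZ=\left[\frac{(R-r)_+}{3b}\right]^a
$$
are non-increasing in $r$, and
$f^{p-1-q}\le(\tau/L)^{1/(k-1)}=(1-q)L/3$. Hence
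$$
-\partial_tW=\frac{f^q}{3}, \qquad
-\partial_rf^{p-1}=\frac{p-1}{1-q}\,\frac{f^{p-1}}{L+r}\le\frac{f^q}{3},
\qquad -\partial_rg^{p-1}=\frac{g^q}{3}.
$$
Let $G:=f+g$. As $p\le2$, at points where $G>0$ we have
$$
-\partial_rG^{p-1}=(p-1)G^{p-2}\big(|\partial_rf|+|\partial_rg|\big)
\le-\partial_rf^{p-1}-\partial_rg^{p-1}\le\frac23\,G^q.
$$
By \eqref{rad}, $\cL W\ge0$ where $G>0$ and $x\ne0$. Where $G=0$ we have
$\partial_tW=0$. Finally, if $x=0$ and $G>0$, then $W(t)$ has a conical
peak, and no test function touches it from below. Thus $W$ is a
supersolution in the whole space by (V3), and $u\le W$. It remains to note
that $W=0$ for $t\ge\tau$ and $r\ge R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.inst}]
(i) Define $L$ by $c_1L^k=\tau$. Since $u_0=o(|x|^{-\gamma})$, the first
term on the right of \eqref{below} dominates $u_0$ outside some ball. The
second term dominates $u_0$ in that ball if $R$ is large. We may then take
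$\varrho_\tau=R$.

(ii) Inequality \eqref{below} holds with $R=0$ as soon as $L\ge1$ and
$c_2L^\omega\ge C_0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Non-extinction}\label{sec.non}
%%%%%%%%%%%%%%%%%%%%

\begin{proposition}\label{prop.sub}
There is $c_3>0$ such that, if $u_0\ge H$ in $B(0,s)$ and
$0<H\le s^\omega$, then $u(t,x)>0$ for $|x|\le s/2$ and
$0\le t<c_3H^{1-q}s^q$.
\end{proposition}

\begin{proof}
Set $\lambda:=Hs^{-\omega}\le1$, $\mu:=(N+b)\lambda^qs^{aq}$ and
$w:=\lambda(s^\omega-r^\omega)/\omega-\mu t$. Then $\partial_tw<0$ and,
by \eqref{id},
$$
\cL w=-\mu+\big[(N+aq)\lambda^{p-1}+\lambda^q\big]r^{aq}\le0,
\qquad 0<r<s.
$$
So $w$ is a subsolution in $(0,\infty)\times B(0,s)$. As $w\le H$ for
$t=0$ and $w\le0$ for $r=s$, we obtain $u\ge w$ there. For $r\le s/2$ we
have $w\ge H/(2\omega)-\mu t$, and $H/\mu=H^{1-q}s^q/(N+b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.non}]
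Let $H(s):=\min_{|x|\le s}u_0(x)>0$. The assumptions imply that
$s^\gamma H(s)\to\infty$, that is, $H(s)^{1-q}s^q\to\infty$ as
$s\to\infty$. Since $H(s)\le s^\omega$ for large $s$, it suffices to let
$s\to\infty$ in Proposition~\ref{prop.sub}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Single point extinction}\label{sec.single}
%%%%%%%%%%%%%%%%%%%%

Let $u_0$ be as in Theorem~\ref{th.single}. By Theorem~\ref{th.inst},
$T_e$ is finite and, after replacing $u$ by $u(\cdot+T_e/4)$, there is
$R>0$ such that
$$
u(t,r)=0 \quad\text{if } r\ge R \text{ or } t\ge T_e.
$$
For the shifted solution, we have to prove \eqref{incl} for
$t\in(T_e/3,T_e)$. By Lemma~\ref{lem.rad}, $u$ is non-increasing in $r$,
and $\cP(t)=B(0,\rho(t))$ with $0<\rho(t)\le R$ for $t<T_e$. We set
$$
v:=(\omega u)^{1/\omega}, \qquad
V:=\big(\omega\|u_0\|_\infty+\omega\big)^{1/\omega}.
$$

\subsection{Comparison at two radii}\label{sec.two}

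For a function $h(t,x)$ and a number $w>0$, define
$$
S_h(t,x,w):=-\partial_th+w^{-\beta}\Delta_ph
+w^{-\beta-1}\big(|\nabla h|^q-b|\nabla h|^p\big).
$$

\begin{lemma}\label{lem.touch}
Let $U$ be a continuous subsolution and $w:=(\omega U)^{1/\omega}$.
Suppose that a smooth function $\phi(t)$ touches $w+h$ from above at a
point near which $U>0$, $h$ is smooth and $\nabla h\ne0$. Then
$S_h(t,x,w)\le-\phi'(t)$ at that point. The reverse inequality holds if
$U$ is a supersolution and $\phi$ touches $w+h$ from below.
\end{lemma}

\begin{proof}
Let $y:=\phi-h$. The function $\psi:=y^\omega/\omega$ touches $U$, and
$\nabla\psi=y^a\nabla y$. Therefore
$$
\cL\psi=y^a\partial_ty-y^b\Delta_py-by^{b-1}|\nabla y|^p
+y^{aq}|\nabla y|^q=y^a\big[\phi'+S_h(t,x,y)\big],
$$
and we apply (V1).
\end{proof}

In each of the next two lemmas, we maximize a difference
$\pm[z_1(t,r_1)-z_2(t,r_2)]$ of continuous functions with compact domains,
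under the constraint $r_1\le r_2$. All maximizers will satisfy $r_1<r_2$.
As $u$ need not be differentiable in time, we \emph{double the time
variable} in the usual way, that is, we maximize
$$
\pm[z_1(t_1,r_1)-z_2(t_2,r_2)]-j(t_1-t_2)^2, \qquad r_1\le r_2.
$$
Along a subsequence $j\to\infty$, the new maximizers converge to a
maximizer of the original difference, and strict inequalities valid at the
limit hold for large $j$. Freezing one of the two points at a time shows
that the function carrying the plus sign is touched from above, and the
other one from below, by polynomials in $t$ alone. These two polynomials
have the \emph{same derivative} at their contact points, which we denote
by $\mu$.

\subsection{Lower bound for the positivity set}

\begin{lemma}\label{lem.low}
For $t>0$ and $0\le r_1<r_2$ there holds
$v(t,r_1)-v(t,r_2)\le Ct^{-1/p}(r_2-r_1)$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$. Then $u+\eta$ is a solution, and
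$v_\eta:=(\omega(u+\eta))^{1/\omega}\le V$ is Lipschitz continuous in $r$,
uniformly in $t$. It is constant for $t\ge T_e$, so that
$$
2\Lambda:=\sup_{t>0,\ 0\le r_1<r_2}
t^{1/p}\,\frac{v_\eta(t,r_1)-v_\eta(t,r_2)}{r_2-r_1}\in(0,\infty).
$$
It suffices to bound $\Lambda$ independently of $\eta$. Put
$K(t):=\Lambda t^{-1/p}$, $h:=K(t)r$ and $z:=v_\eta+h$. Then
$$
S_h(t,r,w)=\frac{Kr}{pt}+\frac{N-1}{r}K^{p-1}w^{-\beta}
-(bK^p-K^q)w^{-\beta-1}.
$$
The difference $z(t,r_1)-z(t,r_2)$, $r_1\le r_2$, takes positive values.
It is non-positive if $t$ is small, if $t\ge T_e$, if $r_2$ is large, or
if $r_1=r_2$. It therefore has a positive maximum, and we double the time
variable on a large compact rectangle.

For large $j$ we have $r_1>0$. Otherwise, as
$x_1/2+n|x|^2\le|x|$ near $x=0$, Lemma~\ref{lem.touch} would apply at
$(t_1,0)$ to $h_n:=K(t)(x_1/2+n|x|^2)$ and give $S_{h_n}\le-\mu$ for every
$n$. This is impossible, since $\Delta_ph_n(t_1,0)\to\infty$ and the other
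terms do not depend on $n$. Lemma~\ref{lem.touch} now yields
$$
S_h\big(t_1,r_1,v_\eta(t_1,r_1)\big)\le-\mu\le
S_h\big(t_2,r_2,v_\eta(t_2,r_2)\big).
$$
If $N\ge2$, this inequality keeps $r_1$ away from zero as $j\to\infty$. If
$N=1$, the terms containing $N-1$ are absent, here and below. In the limit
we obtain $t<T_e$, $r_1<r_2$ and $w_i:=v_\eta(t,r_i)$ such that
\begin{equation}\label{slope}
K<\frac{w_1-w_2}{r_2-r_1}\le2K
\end{equation}
and, with $I:=\int_{w_2}^{w_1}w^{-\beta-2}\,dw>0$,
\begin{equation}\label{key}
(\beta+1)(bK^p-K^q)\,I\le\frac{K(r_2-r_1)}{pt}
+(N-1)K^{p-1}\left(\frac{w_2^{-\beta}}{r_2}-\frac{w_1^{-\beta}}{r_1}\right).
\end{equation}
By \eqref{slope}, $K(r_2-r_1)\le w_1-w_2\le V^kI$. Using the
Cauchy-Schwarz inequality twice, and then \eqref{slope}, we also find
$$
\frac{w_2^{-\beta}}{r_2}-\frac{w_1^{-\beta}}{r_1}
\le\frac{\big(w_2^{-\beta/2}-w_1^{-\beta/2}\big)^2}{r_2-r_1}
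\le\frac{\beta^2}{4}\,\frac{w_1-w_2}{r_2-r_1}\,I\le\frac{\beta^2}{2}KI.
$$
The condition $p>p_c$ says precisely that $(N-1)\beta<2b$. Hence the last
term of \eqref{key} is at most $\beta bK^pI$, and
$$
bK^p\le(\beta+1)K^q+\frac{V^k}{pt}.
$$
As $q<p$, it follows that $K^p\le C(1+1/t)$, so that
$\Lambda^p=tK^p\le C(T_e+1)$.
\end{proof}

\subsection{Upper bound for the positivity set}

\begin{lemma}\label{lem.up}
Let $\delta(t):=(\e t)^{1/(1-q)}$ and $h(t,r):=\delta(t)r^\omega/\omega$.
If $\e>0$ is small enough, then $r\mapsto v(t,r)+h(t,r)$ is non-increasing
on $[0,\rho(t)]$ for every $t\in(0,T_e)$.
\end{lemma}

\begin{proof}
With $g:=\partial_rh=\delta r^a$, we infer from \eqref{id} that
$$
S_h(t,r,w)=(N+aq)\delta^{p-1}r^{aq}w^{-\beta}+(g^q-bg^p)w^{-\beta-1}
-\frac{\e\delta^qr^\omega}{(1-q)\omega}.
$$
This formula extends continuously to $r=0$, where it vanishes. Let
$0<t\le T_e$, $0\le r\le R$ and $0<w\le V$. For small $\e$ we have
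$2bp\,g^{p-q}\le q$, so that $g^q-bg^p\ge0$ and, for $r>0$,
$$
\partial_rS_h\ge\frac{g^q}{r}
\left(\frac{aq}{2}V^{-\beta-1}-\frac{\e R^k}{1-q}\right)>0.
$$
We fix such an $\e$. Then, in the above range,
\begin{equation}\label{mono}
S_h \text{ is strictly increasing in } r
\text{ and non-increasing in } w.
\end{equation}

Suppose that the conclusion fails. For $\eta>0$, define
$\tilde v:=(\omega(u-\eta t))^{1/\omega}$ on the compact set
$D:=\{(t,r)\in[0,T_e]\times[0,R]:u(t,r)\ge\eta t\}$. If $\eta$ is small,
then
$$
(\tilde v+h)(t,r_2)-(v+h)(t,r_1), \qquad (t,r_2)\in D, \quad
0\le r_1\le r_2,
$$
has a positive maximum. At any maximizer we have $t>0$, because $h(0)=0$
and $u_0$ is non-increasing. Thus $u(t,r_2)>0$, whence $t<T_e$ and
$r_2<R$. In addition $v(t,r_1)\ge v(t,r_2)>\tilde v(t,r_2)$, which forces
$r_1<r_2$. We double the time variable and take $j$ large. Then
$w_1:=v(t_1,r_1)$ and $w_2:=\tilde v(t_2,r_2)$ satisfy $w_1>w_2\ge0$.

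At the outer point, a polynomial $\phi(t)$ touches $\tilde v+h$ from above
in $D$. Since $u<\eta t$ off $D$, the inequality
$$
u\le\eta t+\frac1\omega(\phi-h)_+^\omega
$$
holds in a full neighborhood of $(t_2,r_2)$, with equality at that point.
If $w_2=0$, then (V2) gives $\eta\le0$, which is false. So $w_2>0$, and
Lemma~\ref{lem.touch}, applied to the subsolution $u-\eta t$, gives
$S_h(t_2,r_2,w_2)\le-\mu$.

At the inner point we have $-\mu\le S_h(t_1,r_1,w_1)$. For $r_1>0$ this is
Lemma~\ref{lem.touch}. For $r_1=0$ it reads $\mu\ge0$ and follows from
(V2), since $h=O(r^\omega)$ implies that
$$
u(t,r)\ge u(t_1,0)+w_1^a\mu(t-t_1)-O\big(r^\omega+|t-t_1|^2\big).
$$

Combining the two inequalities with \eqref{mono}, we obtain
$$
S_h(t_2,r_2,w_1)\le S_h(t_2,r_2,w_2)\le S_h(t_1,r_1,w_1).
$$
Letting $j\to\infty$ gives $S_h(t,r_2,w)\le S_h(t,r_1,w)$ for some $t>0$,
$r_1<r_2$ and $w\in(0,V]$. This contradicts \eqref{mono}.
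\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.single}]
Fix $t\in(T_e/3,T_e)$ and write $\rho=\rho(t)$. We apply
Propositions~\ref{prop.super} and~\ref{prop.sub} with $u(t)$ as initial
condition.

Since $v(t,\rho)=0$, Lemma~\ref{lem.low} gives $v(t,0)\le C\rho$. So
$u(t)$ is bounded by $C\rho^\omega$ and vanishes outside $B(0,\rho)$. It
thus satisfies \eqref{below} with $R=0$ and with $L$ a fixed large
multiple of $\rho$. By Proposition~\ref{prop.super},
$$
T_e-t\le C\rho^k.
$$

Next, Lemma~\ref{lem.up} gives
$v(t,r)\ge h(t,\rho)-h(t,\rho/2)\ge c\rho^\omega$ for $r\le\rho/2$. Hence
$u(t)\ge H:=c\rho^{\omega^2}$ in $B(0,\rho/2)$. As $\rho$ is bounded, we
may decrease $c$ so that $H\le(\rho/2)^\omega$. By
Proposition~\ref{prop.sub},
$$
T_e-t\ge c_3H^{1-q}(\rho/2)^q\ge c\rho^{\ell}.
$$

These two estimates are \eqref{incl}. The first inclusion shows that
$0\in\mathcal{E}(u)$, and the second that $\mathcal{E}(u)$ contains no
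other point.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\end{document}
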